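# Redundancy of Optimal Binary Codes with $k$ Bits of Decoding Delay

Claude

*Autonomous unpublished manuscript*

## Abstract

Lossless codes can beat Huffman codes by switching among several code tables and letting the decoder read $k$ bits ahead. The best such codes are Huffman codes for $k\le1$ and binary AIFV codes for $k=2$. We prove a version of Gallager's redundancy theorem for every $k$. Over memoryless sources whose symbol probabilities are at most $p\le1/2$, the worst-case redundancy of optimal $k$-bit delay decodable codes is
$$\Theta\big(p\,2^{-k}+2^{-4k/3}\big).$$
The implied constants do not depend on $k$, $p$ or the alphabet size. The second term is forced by uniform sources on arbitrarily large alphabets. We also find the exact limiting redundancy for long blocks of a non-lattice source. It is $0.0078\ldots$ bits per block for AIFV codes and is asymptotic to $4^{-k}/(16\ln^22)$ for large $k$.

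## I. Introduction

A Huffman code [1] can lose up to one bit per symbol against the entropy. Gallager [2] related this loss to the largest symbol probability $p_{\max}$. The redundancy is at most $p_{\max}+0.0861$, and the constant term persists as $p_{\max}\to0$.

The loss can be reduced by using several code tables and a short decoding delay. The binary AIFV codes of Yamamoto, Tsuchihashi and Honda [3] use two tables and two bits of delay. Hu, Yamamoto and Honda [4] proved that their worst-case redundancy is $1/2$, and determined it as a function of $p_{\max}\ge1/2$. They also introduced AIFV-$m$ codes, which have $m$ bits of delay, and obtained the worst-case value $1/m$ for $m\le4$. They asked about larger $m$, about sources with $p_{\max}<1/2$, and about the asymptotic redundancy. The case $m=5$ was treated in [5], and [6] reports a source for which the bound $1/m$ fails at $m=12$.

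AIFV-$m$ codes are only a small part of the codes with $m$ bits of delay. The full class was formalized by Hashimoto and Iwata [7], [8] and by Sugiura et al. [10], [11]. Those works study the structure and construction of optimal codes. Behind them lies a quantitative question: how much compression does each bit of delay buy? We know of no published answer for general $k$. Shayevitz, Meron, Feder and Zamir [12] obtained exponential bounds for a different problem, in which the source is fixed and delay is counted in source symbols.

Our first contribution answers this question up to absolute constants, for all $k$ and all $p\le1/2$. The worst-case redundancy over sources with $p_{\max}\le p$ is $\Theta(p2^{-k}+2^{-4k/3})$. The lower bound holds for any number of tables. The two terms generalize the two terms of Gallager's bound, but they decay at different rates.

The following heuristic explains the exponent $4/3$. A dyadic interval with room for about $t$ equiprobable symbols usually does not hold a whole number of them. Stretching the symbols to fit costs about $t^{-2}$. Alternatively, one symbol in $t$ can cross the boundary of the interval. The size of that symbol is then quantized with relative step $t2^{-k}$, which costs about $t^{-1}(t2^{-k})^2$. The two costs agree at $t=2^{2k/3}$.

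Our second contribution is a closed formula, for every $k$, for the limiting redundancy on long blocks of a non-lattice source. For $k=2$ this answers the question of [4] on asymptotic redundancy for such sources.

Section II introduces the codes, Section III states the theorems, and Section IV proves them. Section V concludes the paper.

## II. Preliminaries

### A. $k$-bit delay decodable codes

The source $P$ is memoryless on $\{1,\dots,K\}$, where $K\ge2$, with probabilities $p_{\max}=p_1\ge\dots\ge p_K>0$. We write $P(v)$ for the probability of a word $v$, and $\log$ for $\log_2$.

A code has finitely many tables. In table $i$, the encoder maps a symbol $x$ to a binary word $f_i(x)$, possibly empty, and moves to table $\tau_i(x)$. We assume that arbitrarily long outputs can be produced from every table. The *mode* $M_i$ is the set of $k$-bit strings that can begin an output started in table $i$.

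**Definition 1** (equivalent to that of [7], [8]). A code is *$k$-bit delay decodable* if, for every $i$ and all $x\ne x'$, no string in $f_i(x)M_{\tau_i(x)}$ is a prefix of a string in $f_i(x')M_{\tau_i(x')}$.

The tables form a Markov chain. We restrict every code to a closed irreducible class of tables, with stationary distribution $\pi$. Its average length is
$$L=\sum_i\pi_i\sum_xp_x|f_i(x)|.$$
Let $r_k(P)$ be the infimum of $L-H(P)$ over $k$-bit delay decodable codes, and put
$$R_k(p)=\sup\{r_k(P):p_{\max}\le p\}.$$
The supremum runs over all finite alphabets. Both quantities are non-increasing in $k$. Huffman codes attain $r_0=r_1$ [7], and binary AIFV codes attain $r_2$ [9].

### B. Modes as subsets of the unit interval

As in arithmetic coding, we identify a binary string with a half-open dyadic subinterval of $[0,1)$, which we call a *cell*. For $g$ a power of two, a set is *$g$-aligned* if it is a union of cells of length $g$. We write $|A|$ for the measure of $A$, and $w\cdot A$ for the copy of $A$ scaled into the cell $w$. Throughout, $\delta=2^{-k}$.

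A code is $k$-bit delay decodable if and only if there are nonempty $\delta$-aligned sets $A_i$ such that
$$\text{the sets } f_i(x)\cdot A_{\tau_i(x)},\ 1\le x\le K,\text{ are disjoint subsets of }A_i.\tag{1}$$
For necessity, take $A_i$ to be the union of the cells of $M_i$. For sufficiency, iterate (1). Disjointness forces arbitrarily long outputs. The first $k$ bits of any output name a cell that meets $A_i$, and hence lies in $A_i$.

The next identity is standard; compare [12]. Put $\varphi(e)=e-\ln(1+e)$, and note that $\varphi(e)\ge\frac14\min(e^2,|e|)$.

**Lemma 1.** Given (1), define
$$q_i(x)=\frac{|f_i(x)\cdot A_{\tau_i(x)}|}{|A_i|},\qquad e_i(x)=\frac{q_i(x)}{p_x}-1,\qquad \omega_i=1-\sum_xq_i(x)\ge0 .$$
Then $(L-H(P))\ln2=\sum_i\pi_i\Delta_i$, where
$$\Delta_i=\sum_xp_x\ln\frac{p_x}{q_i(x)}=\omega_i+\sum_xp_x\varphi(e_i(x)).\tag{2}$$

**Proof.** We have $-\log q_i(x)=|f_i(x)|+\log|A_i|-\log|A_{\tau_i(x)}|$. The last two logarithms have equal stationary means. The second form of (2) follows from $\sum_xp_xe_i(x)=-\omega_i$. ∎

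## III. Redundancy of optimal $k$-bit delay decodable codes

### A. Worst-case redundancy

**Theorem 1.** There is an absolute constant $C$ such that, for every $k\ge0$ and every source with $p_{\max}\le1/2$,
$$r_k(P)\le C\big(p_{\max}2^{-k}+2^{-4k/3}\big).$$

**Theorem 2.**

(a) For all $k\ge0$ and $n\ge2$, some source with $p_{\max}\le1/n$ has $r_k(P)\ge2^{-k}/(6n)$.

(b) There is an absolute constant $c>0$ with the following property. If $a,b\ge0$ are integers and $n=2^a(2^{b+4}+1)\ge2^{5b+2}$, then the uniform source on $n$ symbols has $r_{3b}(P)\ge c\,2^{-4b}$.

Taking $n=\lceil1/p\rceil$ in (a), and $b=\lceil k/3\rceil$ with $a$ large in (b), gives the main result.

**Corollary 1.** Uniformly in $k\ge0$ and $0<p\le1/2$,
$$R_k(p)=\Theta\big(p2^{-k}+2^{-4k/3}\big).$$
Hence the least delay that guarantees redundancy at most $\varepsilon\le1$ for all sources with $p_{\max}\le p$ is
$$\max\Big\{\log\frac p\varepsilon,\ \frac34\log\frac1\varepsilon\Big\}+O(1).$$

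Thus lowering $p$ improves the order of the worst case only until $p$ reaches $2^{-k/3}$.

### B. Asymptotic redundancy

Let $P^n$ be the source whose symbols are blocks of length $n$. Call $P$ *non-lattice* if some $\log(p_i/p_j)$ is irrational.

**Theorem 3.** For every non-lattice source and every $k\ge1$,
$$\lim_{n\to\infty}r_k(P^n)=\rho_k:=\sum_{j=2^{k-1}}^{2^k-1}\log\Big(1+\frac1j\Big)\,\log\frac1{\sqrt{j(j+1)}\,\ln(1+1/j)}.$$
In particular, $\rho_2=0.0078\ldots$, and $\rho_k\sim4^{-k}/(16\ln^22)$ as $k\to\infty$.

**Remark.** For Huffman codes the formula gives $\rho_1=\log\log e-\frac12=0.0287\ldots$. This is smaller than the value $0.0573$ reported in [13], and it can be checked directly. The lengths $\lceil-\log P(v)-t\rceil$ have Kraft sum tending to $2^t/(2\ln2)$ and redundancy tending to $\frac12-t$. Every $t<\log(2\ln2)$ is therefore admissible. Since $\rho_2<\rho_1/2$, optimal AIFV codes on long blocks also beat Huffman codes on pairs of such blocks.

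## IV. Proofs of Theorems 1–3

The construction for Theorem 1 divides the source sequences and the unit interval simultaneously, from the top down, in the manner of Fano's method. Ordinary intervals can overlap a cell in a very small piece, and source probabilities are costly to match on such a piece. We therefore use sets that have no very small pieces. We first prepare three lemmas on these sets and two on dividing the source.

### A. Dividing the unit interval

All sets in this subsection are finite unions of cells, and $g,h$ are powers of two.

A set $A$ is *$h$-fat* if every cell $R$ that meets $A$ and has $|R|\le h$ contains a cell of length $|R|/8$ lying in $A$. Unions of $h$-fat sets are $h$-fat.

A nonempty set is *$d$-regular* if it lies in a cell $Q$ and is $2^{-d}|Q|$-fat. We may then take $Q$ to be $Q(A)$, the smallest cell containing $A$.

The first lemma is a form of redundant binary notation.

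**Lemma 2.** Let $Z$ be a cell, and let $a\in[|Z|/4,3|Z|/4]$ be a multiple of $g$. There is a $g$-aligned set $E\subset Z$ of measure $a$ such that both $E$ and $Z\setminus E$ are $|Z|$-fat.

**Proof.** We use induction on $|Z|/g$. Put $\rho=a/|Z|$. If $4\rho$ is an integer, take an initial interval of $Z$.

Otherwise $g\le|Z|/8$. Let $d=0$ if $\rho<3/8$, let $d=1$ if $\rho>5/8$, and let $d=1/2$ in the remaining case. Give $E$ the initial fraction $d$ of the left half of $Z$. Apply induction to the right half with density $\rho'=2\rho-d\in[1/4,3/4]$.

Only fatness at $R=Z$ remains to be checked. If $d=1/2$, both sets contain a quarter of $Z$. If $d=0$, the complement contains the left half. Also $\rho'\ge1/2$, so the next step gives $E$ a quarter of the right half. The case $d=1$ is symmetric. ∎

**Lemma 3.** Let $A$ be $d$-regular and $g$-aligned, and let $0<a<|A|$ be a multiple of $g$. Then $A$ splits into two $g$-aligned, $(d+4)$-regular sets of measures $a$ and $|A|-a$. If $d=0$ and $a\le|A|/16$, the first set can be chosen $0$-regular.

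**Proof.** We may assume $a\le|A|/2$. Put $h=2^{-d}|Q(A)|$, and choose a cell $Z\subset A$ of length $h/8$.

Suppose $a\le3|Z|/4$. Choose a cell $Z'\subset Z$ with $a/|Z'|\in[1/4,3/4]$, and take $E\subset Z'$ from Lemma 2. The set $E$ is $0$-regular. The set $A\setminus E$ is $h/8$-fat, because it contains half of every cell $R$ with $Z'\subsetneq R\subset Z$. This case covers the last assertion.

Suppose $a>3|Z|/4$. If $g>h/16$, any $g$-aligned split works, since $g$-aligned sets are $g$-fat. Otherwise, give the first part whole sets $A\cap R$, where $R$ runs over cells of length $h/16$ outside $Z$. Stop as soon as the missing measure is at most $3|Z|/4$. This is possible because $|A|-a\ge|Z|/2$. The missing measure then exceeds $|Z|/4$, and Lemma 2 supplies it from $Z$. Both parts are $h/16$-fat. ∎

A finite family of positive numbers is *$M$-sparse* if every interval $(t,2t]$ contains at most $M$ of them.

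**Lemma 4.** Let $F$ be $0$-regular and $g$-aligned. Let $a_1,\dots,a_r$ be an $M$-sparse family of multiples of $g$ with sum $|F|$. Then $F$ has a partition into $g$-aligned, $d(M)$-regular sets of these measures, where $d(M)=4+4\lceil\log4M\rceil$.

**Proof.** Sort the numbers in decreasing order, so that $a_{j+M}\le a_j/2$. The numbers after the first $4M$ sum to at most $|F|/16$. If there are any, Lemma 3 splits off a $0$-regular set for them, which we partition by induction on $r$.

The remaining set is $4$-regular and must be divided into at most $4M$ parts. Halve the list of parts repeatedly, using Lemma 3. This takes at most $\lceil\log4M\rceil$ rounds. ∎

### B. Dividing the source

From here until the end of the proof of Theorem 1, write $p=p_{\max}\le1/2$.

A *run* is a set $B=\{ui,u(i+1),\dots,uj\}$ of consecutive one-symbol extensions of a word $u$, which is its *parent*. Its elements are its *items*, and their probabilities are non-increasing. We also regard $B$ as the set of source sequences that begin with one of its items, and call $P(B)$ its *mass*. A single word $x$ is identified with the *full* run $\{x1,\dots,xK\}$. With this convention, every run has at least two items.

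To *divide $B$ at $\lambda$* is to partition it into runs and place them on two sides. The *error* is the distance between $\lambda$ and the total mass of the first side.

**Lemma 5.** There is an absolute constant $M_0\ge30$ with the following property. If $0<\theta\le P(B)$ and $0\le\lambda\le P(B)$, then $B$ can be divided at $\lambda$ with error at most $\theta$ into runs whose masses are $M_0$-sparse.

All these masses are at least $\theta/2$, with at most one exception. If there is an exception, the first item $ui$ of $B$ satisfies
$$P(ui)>\tfrac23P(B),\qquad p_{i+1}<\tfrac12p_i,\tag{3}$$
and the division separates $ui$ from $u(i+1)$.

**Proof.** Let $\mu=P(B)$, and let $x$ be the first item. Exchange the sides if necessary so that $\lambda\le\mu/2$. Call the side with target $\lambda$ *light* and the other side *heavy*. Apply the first applicable rule.

1. If $\lambda\le\theta$, put $B$ on the heavy side and stop.
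2. If $P(x)\le\theta$, put the longest initial part of $B$ with mass at most $\lambda$ on the light side. Put the rest on the heavy side and stop.
3. If $0\le\mu-P(x)-\lambda\le\theta$, put $B\setminus\{x\}$ on the light side and $x$ on the heavy side, and stop.
4. Let $I$ be empty if $\lambda\le P(x)$. Otherwise let $I$ be the longest initial part of $B\setminus\{x\}$ with mass at most $\lambda$. Put $I$ on the light side and $J=B\setminus(\{x\}\cup I)$ on the heavy side. Continue by dividing $x$ at $\lambda-P(I)\in[0,P(x)]$.

After the first step the current run is full, so $\mu$ at least halves at every further step. The procedure therefore stops, and its only error occurs at the last step and is at most $\theta$.

Rules 1–3 produce masses of at least $\theta/2$. Consider rule 4.

- If $\lambda>P(x)$, then $P(I)>\lambda/2>\theta/2$, because the items decrease. Also $P(J)\ge\mu-P(x)-\lambda>\theta$, because this difference is positive and rule 3 did not apply.
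- If $\lambda\le P(x)$ and the run is full, then $P(J)\ge\mu/2>\theta$.

So an exception can occur only at the first step, with $J=B\setminus\{x\}$ and $P(J)<\theta/2<P(x)/2$. This gives (3).

For sparsity we may ignore the first and last steps. The light target $\lambda$ never increases. A nonempty $I$ has mass in $(\lambda/2,\lambda]$, and the next light target is below $\lambda/2$. Hence the runs $I$ are $O(1)$-sparse. So are the runs $J$ with $P(J)\ge\mu/6$, since $\mu$ halves.

Finally, suppose $P(J)<\mu/6$. Then $I$ is nonempty, so $P(x)<\lambda$. From $P(J)\ge\mu/2-P(x)$ we get $P(x)>\mu/3$, and hence $P(J)<\lambda/2$. The next light target is at most $\lambda-P(I)\le P(J)$. Successive runs of this kind therefore at least halve in mass. ∎

When the items are small we need a sharper division, in which every word that is cut is cut in balanced proportions.

**Lemma 6.** Let $x_1,x_2$ be the first two items of $B$, and put $\lambda^*=\min(\lambda,P(B)-\lambda)$. Assume $P(x_1)\le\lambda^*/4$. Assume also that either $P(x_1)\le\theta$, or both $p\le1/16$ and $P(B)p^3\le\theta$. Let
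$$V=\{xw:\ x\in\{x_1,x_2\},\ w\in\{1,2\}^{\le3}\}.$$
Then $B$ can be divided at $\lambda$ into at most $30$ runs with the following properties.

1. Each side has one run consisting of items of $B$, with mass at least $\lambda^*/2$.
2. Every other run lies within $x_1$ or $x_2$. Its mass is at least $P(v)/8$ for some $v\in V$ with $P(v)>\theta/2$.
3. The error is at most a sum of eight or fewer terms $P(v)\le\theta$ with distinct $v\in V$.

**Proof.** If $P(x_1)\le\theta$, give the first side the longest initial part of mass at most $\lambda$, and give the second side the rest. The error is below $P(x_1)$.

Otherwise let $X=\{x_1\}$ if $P(x_2)\le P(x_1)/2$, and let $X=\{x_1,x_2\}$ if not. Every remaining item has mass at most $P(X)/2$. So some initial part $I$ of $B\setminus X$ satisfies
$$\lambda-P(I)=\rho P(X),\qquad \tfrac14\le\rho\le\tfrac34 .$$
Give $I$ to the first side and the rest of $B\setminus X$ to the second. Both have mass at least $\lambda^*-P(X)\ge\lambda^*/2$.

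Now divide each $x\in X$ at $\rho P(x)$ by the same procedure. We have $P(x)>\theta/2$, and the hypothesis on the first item holds again because $p\le1/16$. Since $P(B)p^3\le\theta$, the procedure enters only words $xw$ with $|w|\le2$. It is thus applied at most $15$ times, and at most eight of these applications are terminal. The three properties follow. ∎

### C. Proof of Theorem 1

Put
$$\eta=\delta^{2/3},\qquad \psi(t)=\min(t^2,\delta^2/t).$$
The function $\psi$ attains its maximum $\delta^{4/3}$ at $t=\eta$.

Choose an integer $D$ with $D\ge d(M)$, where $M=3(1+DM_0)+D$. This is possible because $d(M)$ grows only logarithmically. Put $\kappa=2^{-D-3}$ and $s_0=\kappa/(8D)$.

Below, $c$, $C$ and all implied constants are absolute. We may assume that $k$ exceeds an absolute constant, since $r_k\le1$ always.

**Step 1: Segments and their refinement.** A *segment* is a pair $(B,A)$ in which $B$ is a run and $A$ is $D$-regular and $\delta|Q(A)|$-aligned. We start with the full run of the empty word and $A=[0,1)$, and refine repeatedly.

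To describe one refinement, scale masses so that $P(B)=1$, and let $s$ be the mass of the first item of $B$. Call the segment *fine* if $s\le\eta$, or if both $p\le\delta^{1/4}$ and $s\le s_0$.

Write $Q=Q(A)$ and $\alpha(R)=|A\cap R|/|A|$. If a cell $R\subset Q$ of length at least $2^{-D}|Q|$ meets $A$, then $\alpha(R)\ge\kappa$. We assign a list of runs to each such cell, beginning with the list $\{B\}$ for $Q$.

If only one half of $R$ meets $A$, it inherits the list of $R$. Otherwise let $R_0,R_1$ be the halves, and let $B^*$ be the heaviest run in the list. Move the other runs, whole, to $R_0$ for as long as their total stays at most $\alpha(R_0)$. Send the remaining ones to $R_1$. The mass $\lambda$ still missing from $R_0$ lies in $[0,P(B^*)]$. Divide $B^*$ at $\lambda$ with $\theta=\eta$, using Lemma 6 if the segment is fine and Lemma 5 otherwise.

We check by induction that this is well defined. Every error is at most $8\eta$, so the list of $R$ has mass within $8D\eta$ of $\alpha(R)$. Every list is $(1+DM_0)$-sparse. Its heaviest run therefore has mass at least $c$, which exceeds $\eta$ as Lemma 5 requires.

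In a fine segment, each list consists of one run of items of $B$, together with other runs of total mass at most $2Ds\le\kappa/4$. The former is the heaviest, and $\lambda^*\ge\kappa/2\ge4s$. If $s>\eta$, then $p\le\delta^{1/4}$ gives $p\le1/16$ and $p^3\le\eta$. So Lemma 6 applies.

After $D$ rounds, each final list belongs to a cell $R$ for which $A\cap R$ is $0$-regular. Let $m_j$ be the masses of the runs in these lists. Put $g=\delta|Q|$ and $\gamma=g/|A|\le\delta/\kappa$. In each list, let $a_j$ be $m_j$ rounded up to a multiple of $\gamma$, except for the heaviest run. For that run, choose $a_j$ so that the list sums to $\alpha(R)$.

A list contains at most $D$ exceptional runs from Lemma 5, and all its other runs have mass at least $\eta/16$. By sparsity it has $O(k)$ runs. The heaviest run is therefore adjusted by $O(\eta+k\delta)$. Apart from the exceptions, every $a_j$ is within a factor of two of $m_j$, so the $a_j$ in a list are $M$-sparse.

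Lemma 4 now partitions $A\cap R$ into $g$-aligned, $D$-regular sets of measures $a_j|A|$. Paired with their runs, these sets are the new segments. Both halves of $Q$ meet $A$, so
$$m_j\le1-\kappa/2\quad\text{for every new run.}\tag{4}$$

**Step 2: Loss in one refinement.** Define $\Delta(B)=\sum_jm_j\ln(m_j/a_j)$, and let $e$ be the largest error among the divisions. Let $\sum'$ run over the $r$ runs that are not heaviest in their lists.

These runs satisfy $|a_j-m_j|\le\gamma$ and $a_j\ge\max(m_j,\gamma)$. Each heaviest run satisfies $|a_j-m_j|\le De+r\gamma$ and $a_j\ge c$. The Cauchy–Schwarz inequality gives $r^2\le\sum'1/a_j$. Hence
$$\Delta(B)\le\sum_j\frac{(m_j-a_j)^2}{a_j}\le C\Big(e^2+{\sum_j}'\frac{\delta^2}{a_j}\Big).\tag{5}$$

If the segment is not fine, sparsity bounds the non-exceptional part of the last sum by $C\delta^2/\eta$. Thus
$$\Delta(B)\le C\delta^{4/3}+C\delta\cdot(\text{number of exceptional runs}).\tag{6}$$

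If the segment is fine, use properties 2 and 3 of Lemma 6. We have $t^2=\psi(t)$ for $t\le\eta$, and $\delta^2/t\le8\psi(t)$ for $t>\eta/2$. Returning to unscaled masses, we obtain
$$\Delta(B)\le C\sum_{x\in X(B)}\ \sum_{w\in\{1,2\}^{\le3}}\psi\Big(\frac{P(x)P(w)}{P(B)}\Big),\tag{7}$$
where $X(B)$ is a set of at most $2^{D+1}$ items of $B$.

**Step 3: Total loss.** Fix a word $u$, and choose any item $x(B)$ in each segment with parent $u$. We claim that, for every $t>0$,
$$\sum_{B:\ P(x(B))/P(B)\in(t,2t]}P(B)\le CP(u).\tag{8}$$

Group these segments according to the condition $P(B)/P(u)\in(2^{-j-1},2^{-j}]$, for $j\ge0$. The segments containing a given item are nested. By (4), each item therefore lies in $O(1)$ segments of each group.

In group $j$, the item $x(B)$ belongs to the set $I_j$ of words $ui$ with $p_i\in(t2^{-j-1},t2^{-j+1}]$. These words are consecutive. A run that meets $I_j$ either lies inside $I_j$ or contains one of its two end items. So group $j$ contributes at most $C(P(I_j)+2^{-j}P(u))$. Each word $ui$ lies in at most two sets $I_j$, and (8) follows.

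The function $\psi$ decays geometrically over dyadic scales on both sides of $\eta$. By (7) and (8), the fine segments with parent $u$ therefore satisfy
$$\sum_BP(B)\Delta(B)\le C\delta^{4/3}P(u).$$

For the other segments, apply (8) with $x(B)$ the first item.

- If $p\le\delta^{1/4}$, they have $s>s_0$, so their total mass is $O(P(u))$.
- If $p>\delta^{1/4}$, they have $s>\eta$, so their total mass is $O(kP(u))$. In this case $k\delta^{4/3}=O(p\delta)$.

In both cases the first term of (6) contributes $O(\delta^{4/3}+p\delta)P(u)$.

It remains to pay for the exceptional runs. Each arises from dividing a run of mass at least $cP(B)$. By (3), we can charge its cost $C\delta P(B)$ to a word $x=u'i$ with $P(x)\ge cP(B)$ and $p_{i+1}<p_i/2$. No word is charged twice, because $u'i$ and $u'(i+1)$ remain separated. Since $p\le1/2$, the word $x$ is at most $C$ symbols longer than the parent of $B$. A telescoping sum, as in Gallager's proof [2], gives
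$$\sum_{i:\ p_{i+1}<p_i/2}p_i\le2\sum_{i<K}(p_i-p_{i+1})\le2p .$$
The words of any one length are therefore charged $O(p\delta)$ in total. Altogether,
$$\sum_{B:\ \text{parent shorter than }n}P(B)\Delta(B)\le C(n+C)\big(p\delta+\delta^{4/3}\big).\tag{9}$$

**Step 4: The code.** For a word $v$, consider the last segment $(B,A)$ that contains all sequences beginning with $v$. It exists by (4). Put $Q_v=Q(A)$.

In the refinement of this segment, each new run either lies within $v$ or is disjoint from it. Let $A_v$ be the union of the sets assigned to the new runs within $v$. Then $A_v$ is a nonempty, $\delta|Q_v|$-aligned subset of $Q_v$.

Further refinement does not change this union. Hence the sets $A_{vx}$ partition $A_v$, and $Q_{vx}\subset Q_v$. When the encoder reads $x$ after $v$, it outputs the address of $Q_{vx}$ within $Q_v$.

This encoder has finitely many states. Define the *type* of a segment by the range of last symbols in $B$ and by the set $A$ rescaled from $Q(A)$ to $[0,1)$. There are finitely many types, and we make every choice in Step 1 depend only on the type. The future output after $v$ is then determined by the type of its last segment and by the position of $v$ below the parent of $B$. For each type there are finitely many positions, because $v$ is a prefix of the parent of a new run. The rescaled sets $A_v$ satisfy (1), so the code is $k$-bit delay decodable.

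Finally, refine every segment whose parent is shorter than $n$. By (4) this is a finite process, and each resulting run lies within a word of length $n$. The chain rule and the log-sum inequality show that
$$\sum_{|v|=n}P(v)\ln\frac{P(v)}{|A_v|}$$
is at most the left side of (9). The output for $v$ has length $-\log|Q_v|\le-\log|A_v|$. So the limiting average length is at most $H(P)+C(p\delta+\delta^{4/3})$.

This limit is a mixture of the average lengths of the closed irreducible classes of states. At least one class satisfies the same bound. ∎

### D. Proof of Theorem 2

**Proof of (a).** Take $n$ symbols of probability $(1-\varepsilon)/n$ and one symbol of probability $\varepsilon$. Fix a table $i$ of any code, and let $q_*=\min_{x\le n}q_i(x)$.

The set $A_i$ and the sets of the first $n$ symbols are all aligned to a common grid of length at least $\delta q_*|A_i|$. These $n$ sets do not fill $A_i$, since the last symbol needs room. Hence
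$$1-\sum_{x\le n}q_i(x)\ge\delta q_* .$$
Applying (2) to the uniform distribution on the first $n$ symbols gives
$$\Delta':=\frac1n\sum_{x\le n}\ln\frac1{nq_i(x)}\ \ge\ \delta q_*+\frac1n\varphi(nq_*-1)\ \ge\ \frac{\delta}{6n}.$$
For the last inequality, use the first term if $q_*\ge1/(2n)$, and use $\varphi(-1/2)>1/6$ otherwise. It follows that
$$\Delta_i\ge(1-\varepsilon)\Delta'+(1-\varepsilon)\ln(1-\varepsilon)+\varepsilon\ln\varepsilon .$$
This bound is uniform over tables and codes. Since $\ln2<1$, Lemma 1 proves (a) for sufficiently small $\varepsilon$. ∎

For (b), put $N=2^b$, so that $\delta=N^{-3}$ and $n\ge4N^5$. Write $\|t\|$ for the distance from $t$ to the nearest integer. Call a real number $u\in[N^2,4N^2]$ a *scale* of table $i$ if $u|A_i|/n$ is a power of two.

**Lemma 7.** For each $\xi\in(0,1)$ there is a constant $c_\xi>0$, depending only on $\xi$, with the following property. If $u$ is a scale of table $i$, $z=N^3/u$, and $\|u\|,\|z\|\ge\xi$, then $\Delta_i\ge c_\xi N^{-4}$.

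**Proof.** Put $y=|A_i|/n$ and $S=uy$. Since $S\le\delta$, the set $A_i$ is a union of $n/u$ cells of length $S$. The set of symbol $x$ has measure $y(1+e_i(x))$.

Call $x$ *local* if the cell $f_i(x)$ has length at most $S$. If $x$ is not local, the measure of its set is a multiple of $\delta S=y/z$. Then $z(1+e_i(x))$ is an integer, so
$$|e_i(x)|\ge\|z\|/z\ge\xi/N.\tag{10}$$

Consider a cell of length $S$ in $A_i$. Suppose that it contains $t$ local sets, and that the rest of it has measure $\beta y$. Then $u=t+\sum e_i(x)+\beta$, where the sum is over these local sets. Hence $\xi\le\sum|e_i(x)|+\beta$.

Sum this over the $n/u$ cells and divide by $n$. The space not covered by local sets either belongs to non-local symbols or is unused. Using (10), and writing $X$ for a uniform symbol, we get
$$\frac{\xi}{4N^2}\le\mathbb E|e_i(X)|+\Pr\{|e_i(X)|\ge\xi/N\}+\omega_i .$$
By (2) and $\varphi(e)\ge\frac14\min(e^2,|e|)$, the right side is at most
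$$2\sqrt{\Delta_i}+5\Delta_i+4\Delta_iN^2/\xi^2.$$
If $\Delta_i<c_\xi N^{-4}$ with $c_\xi$ small enough, this is less than $\xi/(4N^2)$, a contradiction. ∎

**Proof of (b).** We show that a code cannot remain in the tables to which Lemma 7 does not apply.

Run the stationary chain of tables $i_0,\dots,i_5$. Let $e_t$ be the value of $e_{i_t}$ at the symbol encoded at time $t$. Put $\nu=1+1/(16N)$, so that $n/\nu$ is a power of two. Choose a scale $u_0\in[\frac54N^2,\frac52N^2)$ of $i_0$, and define
$$u_{t+1}=\frac{\nu u_t}{1+e_t},\qquad z_t=\frac{N^3}{u_t}.$$
The measure $|A_{i_{t+1}}|$ is a power of two times $(1+e_t)|A_{i_t}|/n$. By induction, every $u_t|A_{i_t}|/n$ is a power of two.

Let $\xi$ be a small absolute constant, and suppose that $|e_t|\le\xi/N^2$ for $0\le t\le4$. Then $u_t=u_0\nu^t+O(\xi)$ lies in $[N^2,4N^2]$ and is a scale of $i_t$. Moreover,
$$z_t-z_{t+1}=\frac{z_t}{16N+1}+O(\xi)\in\Big[\frac1{70},\frac1{15}\Big],$$
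$$u_{t+2}-2u_{t+1}+u_t=\frac{u_0\nu^t}{256N^2}+O(\xi)\in\Big[\frac1{300},\frac12\Big].$$

The first relation shows that at most one of $z_0,\dots,z_5$ is within $\xi$ of an integer. Hence three consecutive indices have $\|z_t\|\ge\xi$. By the second relation, one of these three also has $\|u_t\|\ge\xi$. Lemma 7 applies at that index.

Thus, with probability one, either $|e_t|>\xi/N^2$ for some $t\le4$, or $\Delta_{i_t}\ge c_\xi N^{-4}$ for some $t\le5$. With $\bar\Delta=\sum_i\pi_i\Delta_i$, Markov's inequality gives
$$1\le\big(20\,\xi^{-2}+6\,c_\xi^{-1}\big)N^4\bar\Delta .$$
Lemma 1 completes the proof. ∎

### E. Proof of Theorem 3

Let $\Lambda=\{j2^l:2^{k-1}\le j<2^k,\ l\in\mathbb Z\}$. The measure of every set in (1) belongs to $\Lambda$.

For $y>0$, let $a(y)\in\Lambda$ minimize $\varphi(a/y-1)$. Between $j$ and $j+1$, the minimizer switches at $y_j=1/\ln(1+1/j)$. Direct integration gives
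$$\int_j^{j+1}\Big(\frac{a(y)}y-1\Big)\frac{dy}y=0,\qquad
\int_j^{j+1}\ln\frac y{a(y)}\,\frac{dy}y=\ln\Big(1+\frac1j\Big)\ln\frac{y_j}{\sqrt{j(j+1)}}.$$
Therefore, if $\log Y$ is uniform modulo one,
$$\mathbb E\frac{a(Y)}Y=1,\qquad \mathbb E\,\varphi\Big(\frac{a(Y)}Y-1\Big)=\mathbb E\ln\frac Y{a(Y)}=\rho_k\ln2.\tag{11}$$

For a non-lattice source, $\big|\sum_xp_xe^{2\pi\mathrm ih\log p_x}\big|<1$ for every integer $h\ne0$. So $\log P(X^n)$ becomes uniform modulo one; this equidistribution also underlies [13]. Consequently (11) holds in the limit for $Y=\beta P(X^n)$, for each fixed $\beta>0$.

*Lower bound.* By (2), every table satisfies $\Delta_i\ge\mathbb E\,\varphi(a(Y)/Y-1)$ with $Y=|A_i|P(X^n)$. There are at most $2^k$ possible values of $|A_i|$. Hence $\liminf_n r_k(P^n)\ge\rho_k$.

*Upper bound.* Fix $\xi\in(0,1)$. Use one table for each integer $j\in(2^{k-1},2^k]$, with $A_j=[0,j\delta)$. In table $j$, assign to the block $x$ the measure
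$$a_x=a\big((1-\xi)|A_j|P(x)\big)=2^{-l_x}|A_{j_x}|.$$
This determines a codeword length $l_x$ and a next table $j_x$. For large $n$, every $l_x$ is at least $k$.

Choose the codewords in order of non-decreasing length. When a codeword of length $l$ is needed, an earlier set with $l_x\le l-k$ is $2^{-l}$-aligned. It therefore meets cells of length $2^{-l}$ of total measure exactly $a_x$. Any other earlier set meets such cells of total measure at most $2a_x$. The unavailable cells thus have total measure at most
$$\sum_xa_x+\sum_{x:\ l-k<l_x\le l}a_x .$$

By (11), the first sum tends to $(1-\xi)|A_j|$. The second sum is bounded by a constant times the probability that $\log P(X^n)$ lies in an interval of bounded length. By the central limit theorem, this tends to zero uniformly in $l$. So for large $n$ a free cell always exists in $A_j$, and (1) holds.

By (11), $\Delta_j\to\rho_k\ln2-\ln(1-\xi)$ for every $j$. Letting $\xi\to0$ gives $\limsup_n r_k(P^n)\le\rho_k$.

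Finally, the $j$th term of $\rho_k$ is asymptotic to $1/(24j^3\ln^22)$. Summing over $2^{k-1}\le j<2^k$ gives the stated asymptotic form. ∎

## V. Conclusion

We determined the order of the worst-case redundancy of optimal $k$-bit delay decodable codes, for every delay and every bound $p\le1/2$ on the symbol probabilities. In the worst case, the redundancy has order $2^{-k}$ for fixed $p$ and order $2^{-4k/3}$ once $p\le2^{-k/3}$. On long blocks of a non-lattice source it has order $4^{-k}$, and we found its exact limit.

The constants in Theorem 1 are large, and its construction uses many tables. The theorem therefore does not give the exact curve $R_2(p)$ for AIFV codes, and it does not cover $p_{\max}>1/2$. It remains open whether $2^{4k/3}\lim_{p\to0}R_k(p)$ converges as $k\to\infty$, and how few tables suffice to attain the optimal order.

## References

[1] D. A. Huffman, "A method for the construction of minimum-redundancy codes," *Proc. IRE*, vol. 40, 1952.

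[2] R. G. Gallager, "Variations on a theme by Huffman," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[3] H. Yamamoto, M. Tsuchihashi, and J. Honda, "Almost instantaneous fixed-to-variable length codes," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[4] W. Hu, H. Yamamoto, and J. Honda, "Worst-case redundancy of optimal binary AIFV codes and their extended codes," arXiv:1607.07247.

[5] R. Fujita, K. Iwata, and H. Yamamoto, "On a redundancy of AIFV-$m$ codes for $m=3,5$," in *Proc. IEEE ISIT*, 2020.

[6] Y. Nakamura, D. Ueda, K. Iwata, and H. Yamamoto, "A counterexample to the conjecture that the maximum redundancy of the AIFV-$m$ codes is $1/m$ and an improvement," IEICE Tech. Rep. IT2020-73, 2021.

[7] K. Hashimoto and K. Iwata, "Optimality of Huffman code in the class of 1-bit delay decodable codes," arXiv:2209.08874.

[8] K. Hashimoto and K. Iwata, "Properties of $k$-bit delay decodable codes," arXiv:2306.07563.

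[9] K. Hashimoto and K. Iwata, "The optimality of AIFV codes in the class of 2-bit delay decodable codes," arXiv:2306.09671.

[10] R. Sugiura, Y. Kamamoto, and T. Moriya, "General form of almost instantaneous fixed-to-variable-length codes," arXiv:2203.08437.

[11] R. Sugiura, M. Nishino, N. Yasuda, Y. Kamamoto, and T. Moriya, "Optimal construction of $N$-bit-delay almost instantaneous fixed-to-variable-length codes," arXiv:2311.02797.

[12] O. Shayevitz, E. Meron, M. Feder, and R. Zamir, "Delay and redundancy in lossless source coding," arXiv:1012.4225.

[13] W. Szpankowski, "Asymptotic average redundancy of Huffman (and other) block codes," *IEEE Trans. Inf. Theory*, vol. 46, 2000.
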